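\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\FBtilde}{\widetilde{\mathrm{FB}}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Toric divisors on F-blowups]{A short proof of a criterion for toric divisors to appear on F-blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ch\'avez-Mart\'inez, Duarte and Yasuda proved that a toric divisor over a normal affine toric variety appears on the normalized limit F-blowup if its weight vector takes the value one at an interior lattice point of the dual cone. We give a short proof of this theorem, using Nakayama's lemma and a descent on a nonnegative integer. The proof also gives an explicit index from which on the divisor appears, and shows that the F-blowup is regular at the generic point of the divisor even before normalization.
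\end{abstract}

\maketitle

\section{Introduction}

The $e$-th F-blowup $\FB_e(X)$ of a variety $X$ in positive characteristic, due to Yasuda \cite{Yas12}, is the universal proper birational modification that flattens the $e$-th iterate of Frobenius. For large $e$ it is the minimal resolution when $X$ is an F-regular surface \cite{Har12}, but in general it may be singular. Ch\'avez-Mart\'inez, Duarte and Yasuda asked whether it at least carries the essential divisors, those which no resolution can avoid.

\begin{problem}[{\cite[Problem 1.1]{CMDY}}]\label{prob:intro}
Let $X$ be normal and let $e$ be large. Does each essential divisor over $X$ have a center of codimension one on $\FB_e(X)$?
\end{problem}

They answered this affirmatively, with essential divisors understood as in \cite{BGS95}, for toric varieties having what they call a moderate toric resolution. Kaijima and Yamamoto \cite{KY} studied when such a resolution exists. The answer is now known to be positive also for $\QQ$-factorial toric threefolds with terminal \cite{CMKY} or canonical \cite{Kai} singularities, and negative for some toric fourfolds \cite{CMKY}. In arbitrary dimension, therefore, a hypothesis on the divisor or on the variety is needed.

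The subject of this paper is the criterion behind the first of these results. Let $M$ and $N$ be dual lattices of rank $d$, let $\sigma\subset N_\RR$ be a $d$-dimensional strongly convex rational polyhedral cone, and put $A=\sigma^\vee\cap M$ and $X=\Spec k[A]$. For toric $X$ there is an F-blowup $\FB_{(l)}(X)$ for every integer $l>0$ and in every characteristic; in characteristic $p$ it equals $\FB_e(X)$ for $l=p^e$. It is independent of $l$ for $l\gg0$. The normalization of this limit is a toric variety $\FBtilde_{(\infty)}(X)$, whose fan we call $\Delta$. Let $E_w$ be the toric divisor over $X$ given by a primitive vector $w\in\sigma\cap N$.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $w\in\sigma\cap N$ be primitive, and assume that $w(a)=1$ for some $a\in M$ in the interior of $\sigma^\vee$.
\begin{enumerate}
\item If $la-h\in A$ for every $h$ in the Hilbert basis of $A$, then the local ring of $\FB_{(l)}(X)$ at the center of $E_w$ is the valuation ring of $E_w$.
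\item The divisor $E_w$ appears on $\FBtilde_{(\infty)}(X)$ as a prime divisor; that is, $\RR_{\ge0}w\in\Delta$.
\end{enumerate}
\end{thm}

Assertion (2) is the main theorem of \cite{CMDY} (Theorems 1.2 and 6.3 there). Assertion (1) refines it, because the condition on $l$ holds for all large $l$. The application to Problem \ref{prob:intro} is refined accordingly.

\begin{cor}[Corollary \ref{cor:moderate}]
Assume that $X$ has a moderate toric resolution and let $l\gg0$. Then each BGS essential divisor over $X$ appears on $\FB_{(l)}(X)$, and $\FB_{(l)}(X)$ is regular at its generic point.
\end{cor}

The proof of the theorem has two steps. Call a point of $(1/l)A$ \emph{lowest} if it minimizes $w$ among the points of $(1/l)A$ congruent to it modulo $M$. First, flatness implies that $x^{P-Q}$ is a unit at the center of $E_w$ whenever $P$ and $Q$ are congruent lowest points. Second, a descent extends this to all congruent points $P,Q$ with $w(P)=w(Q)$. Thus every monomial of weight zero is a unit, and this determines the local ring.

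\begin{rem}
The only earlier proof that we know is the one in \cite{CMDY}. It describes $\Delta$ as a Gr\"obner fan and detects its walls by perturbing $w$ and using \emph{critical arrows}, a method developed into a dimension formula in \cite{CMKY}. The arrows are found by a compactness argument at suitably chosen vertices of slices of $\sigma^\vee$, after passing to a quotient space if $w$ lies on the boundary of $\sigma$.

We borrow one idea from that proof: adding a multiple of $a$ to a point of smaller weight produces an interior point, which leaves room to slide a pair of points downwards \cite[Lemma 6.2]{CMDY}. The difference is that we minimize over \emph{all} pairs in the discrete monoid $(1/l)A$ that fail to give a unit. Since units form a group, the interior point can always replace one of the two members of such a pair. This removes the need for Gr\"obner fans, perturbations, vertices and compactness, and vectors on the boundary of $\sigma$ require no separate treatment. No result of \cite{CMDY} is used.
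\end{rem}

The base field $k$ is arbitrary. Section \ref{sec:prelim} fixes notation and states the standard facts that we use. Section \ref{sec:lowest} contains the first step of the proof. Section \ref{sec:main} contains the descent, followed by the theorem and its corollary.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices and monoids}

Let $M$, $N$, $\sigma$, $A$ and $X$ be as in the introduction. We view $w\in N$ as a linear function on $M_\RR$, with kernel $w^\perp$. The monoid $A$ generates $M$ as a group. Its Hilbert basis, that is, its finite minimal set of generators, is denoted by $H$. For an integer $l>0$ we put
\[
A_l:=(1/l)A=\sigma^\vee\cap(1/l)M\supset A.
\]
The monomial with exponent $P$ is written $x^P$, and $K$ denotes the function field of $X$.

\subsection{Toric divisors and their centers}\label{subsec:centers}

A primitive vector $w\in\sigma\cap N$ defines a discrete valuation $v_w$ of $K$, given on $k[M]$ by
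\[
v_w\Bigl(\sum c_mx^m\Bigr)=\min\{w(m)\mid c_m\ne0\}.
\]
This is the order of vanishing along $E_w$. Its valuation ring $V_w$ consists of the fractions $f/g$ with $f,g\in k[M\cap\{w\ge0\}]$ and $v_w(g)=0$.

Let $Y\to X$ be a proper birational morphism of varieties. By the valuative criterion, there is a unique point $y\in Y$ whose local ring $\cO=\cO_{Y,y}$ is dominated by $V_w$. Thus
\begin{equation}\label{eq:dominate}
k[A]\subset\cO\subset V_w,\qquad \cO^\times=\{f\in\cO\mid v_w(f)=0\}.
\end{equation}
We call $y$ the \emph{center} of $E_w$, and say that $E_w$ \emph{appears} on $Y$ (as a prime divisor) if $\dim\cO=1$. When $Y$ is the toric variety of a subdivision of $\sigma$, the center is the generic point of the orbit of the smallest cone containing $w$, and its codimension is the dimension of that cone \cite[Theorem 3.2.6 and Lemma 3.3.21]{CLS11}. In this case $E_w$ appears on $Y$ exactly when $\RR_{\ge0}w$ is a cone of the subdivision.

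\subsection{F-blowups}

The F-blowup $Y=\FB_{(l)}(X)$ is the universal birational flattening of the finite morphism $\Spec k[A_l]\to X$, or equivalently the blowup of $X$ at the $k[A]$-module $k[A_l]$; see \cite{Yas12,Vil06}. We use only the following part of the definition: $Y\to X$ is proper and birational, and for each local ring $\cO$ of $Y$,
\begin{equation}\label{eq:flat}
\bigl(k[A_l]\otimes_{k[A]}\cO\bigr)/\text{torsion}\quad\text{is a free $\cO$-module of finite rank.}
\end{equation}
The $X$-scheme $\FB_{(l)}(X)$ is independent of $l$ for $l\gg0$ \cite[Theorem 3.13]{Yas12}. This fact serves only to define $\FBtilde_{(\infty)}(X)$ and $\Delta$.

\section{Lowest points}\label{sec:lowest}

Fix a primitive vector $w\in\sigma\cap N$ and an integer $l>0$, and let $\cO$ be the local ring of $\FB_{(l)}(X)$ at the center of $E_w$. In this section we obtain units of $\cO$ from flatness.

\begin{defn}
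A point $P\in A_l$ is \emph{lowest} if $w(P)\le w(R)$ for all $R\in A_l\cap(P+M)$.
\end{defn}

\begin{lem}\label{lem:lowest}
If $P,Q\in A_l$ are lowest and $P-Q\in M$, then $x^{P-Q}\in\cO^\times$.
\end{lem}

\begin{proof}
Put $C=A_l\cap(P+M)$. Sorting exponents by their classes modulo $M$ shows that the monomials $x^R$, $R\in C$, span a direct summand of the $k[A]$-module $k[A_l]$. Division by $x^P$ identifies this summand with a fractional ideal $I\subset K$. By \eqref{eq:flat},
\[
(I\otimes_{k[A]}\cO)/\text{torsion}=I\cO=\sum_{R\in C}\cO\,x^{R-P}\subset K
\]
is a direct summand of a finite free module over the local ring $\cO$. Hence it is free, necessarily of rank one. By Nakayama's lemma it is generated by $x^{R-P}$ for a single $R\in C$. Since it contains $1$ and $x^{Q-P}$, both $x^{P-R}$ and $x^{Q-R}$ lie in $\cO$. Their valuations are at most zero, as $P$ and $Q$ are lowest. So both are units by \eqref{eq:dominate}, and so is their ratio.
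\end{proof}

\begin{rem}
The splitting of $k[A_l]$ by classes modulo $M$ is standard; see for instance \cite{Bru05}. Choosing one generating monomial in each class is also the basis of Nakamura's charts of $G$-Hilbert schemes \cite{Nak01} and of Yasuda's charts of toric F-blowups \cite[Section 3]{Yas12}.
\end{rem}

\section{Main results}\label{sec:main}

We keep $w$, $l$ and $\cO$ as in Section \ref{sec:lowest}. The next lemma is the descent.

\begin{lem}\label{lem:descent}
Assume that there is $a\in A$ with $w(a)=1$ and $la-h\in A$ for all $h\in H$. Then $x^m\in\cO^\times$ for every $m\in M\cap w^\perp$.
\end{lem}

\begin{proof}
Call a pair $(P,Q)$ of points of $A_l$ \emph{bad} if $P-Q\in M\cap w^\perp$ and $x^{P-Q}\notin\cO^\times$. Every element of $M$ is a difference of two points of $A$, so it suffices to show that there is no bad pair. Suppose there is one. As $w(A_l)\subset(1/l)\ZZ_{\ge0}$, we can choose a bad pair $(P,Q)$ with $w(P)=w(Q)$ as small as possible.

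The points $P$ and $Q$ have the same weight and the same class modulo $M$, so by Lemma \ref{lem:lowest} neither is lowest. Take $R\in A_l\cap(P+M)$ with $w(R)<w(P)$. Then $n:=w(P-R)$ is a positive integer. Put
\[
S:=R+na\in A_l.
\]
Both $P-S$ and $Q-S$ lie in $M\cap w^\perp$, and $x^{P-Q}=x^{P-S}/x^{Q-S}$. Hence $(P,S)$ or $(Q,S)$ is bad. By symmetry we may assume that $(P,S)$ is bad.

Write $lP\in A$ as a sum of elements of $H$. Since $w(P)>w(R)\ge0$, some summand $h$ has $w(h)>0$. The points
\[
P-\frac hl\qquad\text{and}\qquad S-\frac hl=R+(n-1)a+\frac{la-h}{l}
\]
both lie in $A_l$. Their difference is $P-S$, so they form a bad pair. Its weight is smaller than $w(P)$, a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
Assume that $w(a)=1$ for some $a\in M$ in the interior of $\sigma^\vee$.
\begin{enumerate}
\item If $la-h\in A$ for all $h\in H$, then $\cO=V_w$.
\item The divisor $E_w$ appears on $\FBtilde_{(\infty)}(X)$; that is, $\RR_{\ge0}w\in\Delta$.
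\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $m\in M$ with $j:=w(m)\ge0$. Then $x^m=x^{m-ja}(x^a)^j$ lies in $\cO$, by Lemma \ref{lem:descent} and because $x^a\in k[A]$. Thus $k[M\cap\{w\ge0\}]\subset\cO$. By \eqref{eq:dominate}, the elements of this subring of valuation zero are invertible in $\cO$. Hence $V_w\subset\cO$, and equality follows.

(2) Since $a$ is an interior point and $H$ is finite, for all large $l$ we have $a-h/l\in\sigma^\vee$, that is, $la-h\in A$, for all $h\in H$. By (1), the local ring of $\FB_{(l)}(X)$ at the center of $E_w$ is then a discrete valuation ring. It is unchanged by normalization, so $E_w$ appears on $\FBtilde_{(\infty)}(X)$. By Section \ref{subsec:centers}, this means that $\RR_{\ge0}w\in\Delta$.
\end{proof}

\begin{rem}\label{rem:bound}
One bound on $l$ works for all $w$ and $a$. Let $l_0$ be the maximum of $u(h)$, where $h\in H$ and $u$ runs over the primitive generators of the rays of $\sigma$. An interior lattice point $a$ of $\sigma^\vee$ has $u(a)\ge1$ for each such $u$. So for $l\ge l_0$ we get $u(la-h)\ge0$, and the condition in (1) holds.
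\end{rem}

We finish with the application to essential divisors. A toric divisor over $X$ is \emph{BGS essential} if it appears on all toric resolutions of $X$ \cite{BGS95}. The toric resolution given by a smooth subdivision $\Sigma$ of $\sigma$ is \emph{moderate} if, for each $d$-dimensional cone of $\Sigma$, the affine hyperplane through its primitive generators meets all rays of $\sigma$ \cite[Definition 6.6]{CMDY}. Toric crepant resolutions are examples. The deduction below is the one in \cite[Lemma 6.4 and Corollary 6.9]{CMDY}.

\begin{cor}\label{cor:moderate}
Assume that $X$ has a moderate toric resolution, and let $E_w$ be BGS essential. For every $l\ge l_0$, the divisor $E_w$ appears on $\FB_{(l)}(X)$, and $\FB_{(l)}(X)$ is regular at its center. In particular, $E_w$ appears on $\FBtilde_{(\infty)}(X)$.
\end{cor}

\begin{proof}
The divisor $E_w$ appears on the moderate resolution, so $w$ belongs to a basis $w_1,\dots,w_d$ of $N$ that generates a cone of its fan. Define $a\in M$ by $w_i(a)=1$ for all $i$. The hyperplane $\{u\in N_\RR\mid u(a)=1\}$ meets every ray of $\sigma$. Hence $a$ is positive on $\sigma\setminus\{0\}$, that is, $a$ is an interior point of $\sigma^\vee$. Now apply Theorem \ref{thm:main} and Remark \ref{rem:bound}.
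\end{proof}

\end{document}
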